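# A calculus proof that closed Gauss curvature shrinkers are round

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the unit sphere is the only smooth closed strictly convex hypersurface whose Gauss curvature equals its support function. In dimensions $n\ge2$ the proof consists of one second-derivative test, in Cartesian coordinates, and one application of Gronwall's inequality. It uses no inequality of Brunn–Minkowski or Poincaré type, no symmetrization, and no strong maximum principle. For curves, the proof is a count of critical points.

## 1. Introduction

Let $\mathcal M\subset\mathbb R^{n+1}$ be a smooth closed hypersurface with positive Gauss curvature $\mathcal K$, bounding a convex body that has the origin in its interior. Let $h$ be its support function. We regard $h$ and $\mathcal K$ as functions of the outer unit normal.

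**Theorem 1.** *Let $n\ge1$. If $\mathcal K=h$, then $\mathcal M$ is the unit sphere centred at the origin.*

This is Theorem 1.1 of Ivaki and Milman [IM]. No symmetry or centring is assumed. The problem goes back to Firey [F]. The theorem is due to Gage [G] for $n=1$, to Andrews [A] for $n=2$, and to Choi and Daskalopoulos [CD] in higher dimensions.

### Known proofs

We know of three approaches that work in every dimension $n\ge 2$.

1. **Maximum principle.** Choi and Daskalopoulos [CD], and then Brendle, Choi and Daskalopoulos [BCD], use a function $W$ built from the largest principal radius. They show that its maximum points are umbilic. They then introduce a second function $Z$, built from the sum of the radii, prove an elliptic inequality for $Z$ near such a point, and apply the strong maximum principle.

2. **Symmetrization.** Saroglou [Sa] uses Steiner symmetrization and results on the polar volumes of shadow systems.

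3. **Spectral gap.** Ivaki and Milman [IM] apply the local Brunn–Minkowski inequality, in Hilbert's spectral form, to the position vector. They finish with the sharp Poincaré inequality on the sphere. A refinement by Hu and Ivaki [HI] makes this last step unnecessary.

The third approach is the simplest we know. It is short once the spectral gap is granted. That input is a substantial theorem, obtained in [IM] from the Alexandrov–Fenchel inequality and the divergence structure of mixed discriminants.

### What is new

Our proof has no comparable input. Beyond the description of curvature by the support function, it uses only calculus, linear algebra and the arithmetic–geometric mean inequality. We keep the function $W$ of [CD] and change the argument in two ways.

* **A first-order inequality gives the rigidity** (Step 2 below). This is the main new observation. The distance of $W$ from its maximum and the failure of umbilicity add up to a smooth function $U\ge0$ that contains no second derivatives of $h$. One differentiation gives $|\nabla U|\le CU$, so if $U$ vanishes somewhere, it vanishes everywhere. This replaces the function $Z$, its elliptic inequality and the strong maximum principle.

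* **The second-derivative test becomes a short sum of squares** (Step 1). The conclusion of this step is due to [CD, BCD]. We reach it with ordinary partial derivatives, by replacing the largest radius with the quotient $|Dh_1|^2/h_{11}$. No commutation formulas or derivatives of eigenvalues are needed, and repeated eigenvalues need no separate treatment.

Sections 2–4 contain the whole proof of Theorem 1. Section 5 is a supplement. It extends the argument to $\mathcal K=h^q$ with $0<q<n$, including the range $0<q<1$, which the proofs in [IM, HI] do not cover.

## 2. The equation in Cartesian coordinates

Extend $h$ to $\mathbb R^{n+1}\setminus\{0\}$ so that it is homogeneous of degree one. The coordinates are $x_0,\dots,x_n$, and subscripts on $h$ denote partial derivatives. We write $D$ for the Euclidean derivative and $\nabla$ for the gradient on $\mathbb S^n$.

For a unit vector $x$, the point of $\mathcal M$ with outer normal $x$ is $Dh(x)=hx+\nabla h$. The Hessian $D^2h(x)$ annihilates $x$, and its other eigenvalues $r_1\ge\dots\ge r_n>0$ are the principal radii of curvature [Sch, §2.5]. So $\mathcal K=h$ means
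$$
h\,r_1\cdots r_n=1\qquad\text{on }\mathbb S^n. \tag{1}
$$

For any $x\neq0$, let $r_i(x)$ denote the nonzero eigenvalues of $D^2h(x)$. They are homogeneous of degree $-1$, so $h\,r_1\cdots r_n=|x|^{1-n}$. Diagonalizing $D^2h(x)$ shows that its cofactor matrix is $r_1\cdots r_n\,xx^T/|x|^2$. The $(0,0)$ entry gives
$$
\log\det(h_{ij})_{i,j=1}^n=-\log h-(n+1)\log|x|\qquad\text{on }\{x_0=1\}. \tag{2}
$$

## 3. Proof for $n\ge2$

Put
$$
\gamma=1-\frac1n\in(0,1),\qquad W=h\,r_1-\frac\gamma2|Dh|^2 .
$$
The function $W$ is continuous and homogeneous of degree zero, so it attains its maximum at a point of $\mathbb S^n$.

### Step 1. At every maximum point of $W$ on $\mathbb S^n$, we have $r_1=\dots=r_n$ and $\nabla h=0$.

Choose orthonormal coordinates in which the point is $e_0$ and $D^2h(e_0)=\operatorname{diag}(0,r_1,\dots,r_n)$. Near $e_0$, define the smooth function
$$
R=\frac{|Dh_1|^2}{h_{11}}=h_{11}+\frac{h_{10}^2+h_{12}^2+\dots+h_{1n}^2}{h_{11}} .
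$$
The matrix inequality $(D^2h)^2\le r_1D^2h$ gives $R\le r_1$, and equality holds at $e_0$. Hence
$$
w=hR-\frac\gamma2|Dh|^2
$$
has a local maximum at $e_0$.

For the rest of this step, everything is evaluated at $e_0$, and $i,j,k$ run from $1$ to $n$. Write
$$
a_i=\frac{h_i}{h},\qquad b_i=\frac{h_{11i}}{r_1},\qquad Lf=\sum_i\frac{\partial_i^2f}{r_i}.
$$
Then $Lh=n$. Euler's identity for homogeneous functions gives $h_0=h$ and $h_{ii0}=-r_i$, so $Lh_0=-n$.

Since $\partial_iR=h_{11i}$, the condition $\partial_iw=0$ reads
$$
\frac{r_1}{r_i}(a_i+b_i)=\gamma a_i. \tag{3}
$$

Differentiating (2) once in $x_k$ gives $Lh_k=-a_k$. Therefore
$$
\tfrac12L|Dh|^2=\sum_i r_i+h_0Lh_0+\sum_k h_kLh_k=\sum_i r_i-nh-h\sum_i a_i^2. \tag{4}
$$

Differentiating (2) twice in $x_1$ gives
$$
Lh_{11}+\frac{r_1}{h}-a_1^2+(n+1)=\sum_{i,j}\frac{h_{1ij}^2}{r_ir_j}\ \ge\ b_1^2+2\sum_{i\ge2}\frac{r_1}{r_i}b_i^2, \tag{5}
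$$
where we kept only the terms with $i=1$ or $j=1$.

The functions $h_{10},h_{12},\dots,h_{1n}$ vanish at $e_0$, so
$$
LR-Lh_{11}=\frac2{r_1}\sum_j\frac{h_{10j}^2+h_{12j}^2+\dots+h_{1nj}^2}{r_j}\ \ge\ 2+2\sum_{i\ge2}b_i^2, \tag{6}
$$
where we kept only the term $j=1$.

The product rule, (5) and (6) now give
$$
\begin{aligned}
L(hR)&=nr_1+2h\sum_i\frac{r_1}{r_i}a_ib_i+h\,LR\\
&\ge(n-1)(r_1-h)+h(a_1+b_1)^2+2h\sum_{i\ge2}\Big[b_i^2+\frac{r_1}{r_i}(a_i+b_i)b_i\Big].
\end{aligned}
$$
By (3), the bracket equals $b_i^2+\gamma a_ib_i$. Subtract $\gamma$ times (4) and use $n\gamma=n-1$:
$$
0\ \ge\ Lw\ \ge\ \gamma\sum_i(r_1-r_i)+h\big[\gamma a_1^2+(a_1+b_1)^2\big]+h\sum_{i\ge2}\big[\gamma(a_i+b_i)^2+(2-\gamma)b_i^2\big].
$$
Every term on the right is nonnegative, so all of them vanish. Thus $r_i=r_1$ and $a_i=0$ for all $i$, as claimed.

### Step 2. The function $W$ is constant.

We now work on $\mathbb S^n$. Let $\rho=(r_1\cdots r_n)^{1/n}$. By (1), $\rho=h^{-1/n}$, so $h\rho=h^\gamma$. Define
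$$
U=(\max W-W)+h(r_1-\rho).
$$
Both summands are nonnegative. By Step 1, both vanish at a maximum point $p$ of $W$.

The terms containing $r_1$ cancel, leaving the smooth function
$$
U=\max W+\frac\gamma2|Dh|^2-h^\gamma .
$$
Since $Dh=hx+\nabla h$ and $D^2h\,x=0$, its gradient is
$$
\nabla U=\gamma\,(D^2h-\rho I)\nabla h .
$$

The arithmetic–geometric mean inequality gives $n\rho\le(n-1)r_1+r_n$, that is, $r_1-r_n\le n(r_1-\rho)$. The number $\rho$ and the eigenvalues of $D^2h$ on $x^\perp$ all lie in $[r_n,r_1]$. Hence
$$
|\nabla U|\le(r_1-r_n)|\nabla h|\le n(r_1-\rho)|\nabla h|\le CU,
\qquad C=n\max_{\mathbb S^n}\frac{|\nabla h|}{h}.
$$
Along any unit-speed great circle starting at $p$, the function $e^{-Ct}U$ is therefore nonincreasing. It is also nonnegative and initially zero. So $U\equiv0$, and hence $W\equiv\max W$.

### Conclusion

Every point of $\mathbb S^n$ is now a maximum point of $W$, so Step 1 gives $\nabla h\equiv0$. Thus $\mathcal M$ is a sphere of radius $h$ centred at the origin, and (1) gives $h^{n+1}=1$. $\qquad\blacksquare$

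## 4. Proof for $n=1$

This case is a Sturm comparison, which we write out in full. We claim no novelty for it: sharper bounds on the spacing of critical points go back to Abresch and Langer [AL].

As a function of the normal angle, $h$ is $2\pi$-periodic and satisfies $h''+h=1/h$. Suppose that $h$ is not constant. Differentiating shows that $y=h'$ and $z=hh'$ satisfy
$$
y''+(1+h^{-2})\,y=0,\qquad z''+(4-2h^{-2})\,z=0 .
$$
For the second equation, note that $z'=(h')^2+1-h^2$.

The functions $y$ and $z$ have the same zeros. These zeros are simple, by uniqueness for linear differential equations. So their number $m$ in one period is finite and even, and $m>0$ because $h$ has a maximum.

Take two consecutive zeros, and shift the angle so that they are $0$ and $d$. If $f''+Qf=0$ and $f(0)=f(d)=0$, two integrations by parts give
$$
\int_0^d\Big(Q-\frac{\pi^2}{d^2}\Big)f(t)\sin\frac{\pi t}{d}\,dt=0 .
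$$
Both $y$ and $z$ have constant sign on $(0,d)$. Taking $f=y$, for which $Q>1$, gives $d<\pi$. Taking $f=z$, for which $Q<4$, gives $d>\pi/2$.

The $m$ gaps between consecutive zeros add up to $2\pi$, so $2<m<4$. This is impossible for even $m$. Hence $h$ is constant, and the equation gives $h=1$. $\qquad\blacksquare$

This completes the proof of Theorem 1.

## 5. Supplement: other powers

The following statement is due to [BCD]. It covers the self-similar solutions of the flow by $\mathcal K^\alpha$ for all $\alpha=1/q>1/n$.

**Theorem 2.** *Let $n\ge2$ and $0<q<n$. If $\mathcal K=h^q$, then $\mathcal M$ is the unit sphere centred at the origin.*

*Proof.* Define $W$ as before, now with $\gamma=1-q/n\in(0,1)$. Then $\rho=h^{-q/n}$, and again $h\rho=h^\gamma$. So Step 2 is unchanged, and the conclusion becomes $h^{n+q}=1$. Only Step 1 needs checking. We keep its coordinates and notation, and put $t_i=r_i/r_1$ at $e_0$.

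The right side of (2) becomes $-q\log h-(n+2-q)\log|x|$. Accordingly, (4) and (5) become
$$
\tfrac12L|Dh|^2=\sum_ir_i-nh-qh\sum_ia_i^2,
$$
$$
Lh_{11}+q\frac{r_1}h-qa_1^2+(n+2-q)\ge b_1^2+2\sum_{i\ge2}\frac{b_i^2}{t_i}.
$$

To cover small $q$ we use a different smooth lower bound for the largest radius. With the $a_i$ frozen at $e_0$, let
$$
v(x)=e_1-x_1\Big(e_0+\sum_{i\ge2}a_ie_i\Big),\qquad R=\frac{\langle D^2h\,v,v\rangle}{|v|^2}\le r_1 .
$$
Expanding at $e_0$, with the $r_i$ also frozen there, gives
$$
R=h_{11}-2x_1\Big(h_{10}+\sum_{i\ge2}a_ih_{1i}\Big)-x_1^2\Big(r_1+\sum_{i\ge2}(r_1-r_i)a_i^2\Big)+O(|x-e_0|^3).
$$
So $w=hR-\frac\gamma2|Dh|^2$ again has a local maximum at $e_0$, and (3) still holds. In place of (6) we have
$$
LR-Lh_{11}=2-\sum_{i\ge2}\big[4a_ib_i+2(1-t_i)a_i^2\big].
$$

The product rule, (3) and $n\gamma=n-q$ give
$$
\begin{aligned}
0\ge Lw\ge{}&\gamma\sum_i(r_1-r_i)+h\big[b_1^2+2a_1b_1+q(1+\gamma)a_1^2\big]\\
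&+h\sum_{i\ge2}\big[(2\gamma-4)a_ib_i+(q\gamma-2+2t_i)a_i^2\big].
\end{aligned}
$$
By (3), $b_i=(\gamma t_i-1)a_i$. The right side therefore equals
$$
\gamma\sum_i(r_1-r_i)+hq(1+\gamma)\frac{n-1}{n}\,a_1^2+h\sum_{i\ge2}\big[q\gamma+2(1-\gamma)+2(1-\gamma)^2t_i\big]a_i^2 .
$$
All the coefficients are positive. Hence $r_1=\dots=r_n$ and $\nabla h=0$ at the maximum point, which is the conclusion of Step 1. $\qquad\blacksquare$
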